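\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\title{Short proofs of Kannai's ascent formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kannai's method of ascent expresses $\cos\bigl(t\sqrt{A_1^2+\dots+A_n^2}\,\bigr)$, for commuting self-adjoint operators, through the propagators $\cos(tA_j)$. We derive his formula from the recursion that computes the volume of a ball. The proof uses no series, special functions or transform theory, and no constant has to be evaluated separately. We also prove his limit formula for non-commuting $A$ and $B$, by dominated convergence in a single integral. This proof gives more: convergence for all real times on $\dom A^2\cap\dom B^2$, in place of short times on analytic vectors.
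\end{abstract}

\section{Statements and earlier work}

Let $A_1,\dots,A_n$ be self-adjoint, possibly unbounded, operators in a Hilbert space $H$, where $n=2m$ or $n=2m+1$ and $m\ge1$. Put
\[
c(x)=\cos(x_1A_1)\cdots\cos(x_nA_n),\qquad D=\frac1t\,\frac{\partial}{\partial t},
\]
\[
M(t)=
\begin{cases}
\displaystyle \frac12\,t^{2m-1}\int_{\Sph^{2m}}c(t\omega)\,d\omega, & n=2m+1,\\[3ex]
\displaystyle t^{2m-1}\int_{|\omega|<1}\frac{c(t\omega)}{\sqrt{1-|\omega|^2}}\,d\omega_1\cdots d\omega_{2m}, & n=2m,
\end{cases}
\]
and
\[
W(t)=(2\pi)^{-m}D^{m-1}M(t).
\]
Here $d\omega$ is surface measure on the unit sphere $\Sph^{2m}\subset\R^{2m+1}$. Integrals and derivatives of operators are taken in the strong sense, and values at $t=0$ are defined by continuity. The existence of the derivatives is part of what we prove. We write $\sin(tL)/L$ for $\int_0^t\cos(rL)\,dr$.

\subsection{The main theorem}

The following is Theorem 2.1 of Kannai \cite{K}, together with its sine version.

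\begin{theorem}\label{t1}
Suppose that $A_1,\dots,A_n$ commute, in the sense that their spectral projections commute, and let $L=\sqrt{A_1^2+\dots+A_n^2}$. Then, on all of $H$ and for all real $t$,
\[
W(t)=\frac{\sin(tL)}{L},\qquad\text{and hence}\qquad W'(t)=\cos(tL).
\]
\end{theorem}

(For $n=1$, $m=0$, the formula is trivially true if $D^{-1}M$ is read as $\int_0^t rM(r)\,dr$.)

\paragraph{Known proofs.}
For odd $n$, Kannai passes to the heat semigroup, integrates by parts $m$ times and applies uniqueness for the Laplace transform. For even $n$ he uses a multiple power series, Dirichlet's integral and the duplication formula for $\Gamma$.

For scalars, Theorem~\ref{t1} is the Fourier transform of the classical Kirchhoff--Poisson formulas, so any proof of those can be combined with the spectral theorem. The simplest I know is Torchinsky's \cite{T1}. After rotating the frequency onto an axis, it has three steps.
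\begin{enumerate}
\item Use $n$-dimensional spherical coordinates to reduce the integral over the sphere to a multiple of $\int_{-t}^te^{is|\xi|}(t^2-s^2)^{(n-3)/2}\,ds$.
\item Differentiate repeatedly under this integral, whose endpoints move.
\item Determine the constant by a separate computation at $\xi=0$.
\end{enumerate}
Even $n$ follows by Hadamard's descent. To reach Theorem~\ref{t1} one must then carry the derivatives through the spectral integral. A variant with Bessel functions is in \cite{T2}, and a related recursion for radial Fourier transforms is in \cite{GT}.

\paragraph{What is new.}
We keep the rotation and the descent. Steps 1--3 are replaced by the one-line identity \eqref{rec}. It produces the constant by itself. It also holds directly for operators, so no derivative has to pass through any integral. For the constant integrand, \eqref{rec} is the familiar recursion for volumes of balls, a relative of Archimedes' theorem on the sphere and the cylinder. I claim no novelty for that device, only for the resulting proof.

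\subsection{The non-commutative formula}

Let $A,B$ be any self-adjoint operators and let $X=\dom A^2\cap\dom B^2$. Let $W_m$ be the function $W$ for the list of $2m$ operators
\[
A/\sqrt m,\ B/\sqrt m,\ \dots,\ A/\sqrt m,\ B/\sqrt m .
\]
Kannai's approximation to $\cos(t\sqrt{A^2+B^2}\,)h$ is $W_m'(t)h$. He considers two hypotheses.
\begin{itemize}
\item[(E)] $A^2+B^2$ is essentially self-adjoint on $X$, and $h\in H$ is arbitrary.
\item[(A)] There are $C,K>0$ such that, for every word $w$ of length $k\ge0$ in $A$ and $B$, we have $h\in\dom w$ and $\|wh\|\le CK^kk!$.
\end{itemize}
Under (E) he obtains convergence as tempered distributions \cite[Proposition 3.1]{K}. Under (A) he obtains locally uniform convergence for $|t|<1/(\sqrt2K)$ \cite[Theorem 3.1]{K}, using non-commutative power series, Dirichlet's integral, analytic continuation and Lie's product formula. I know of no later improvement.

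One definition of the square root covers both cases. Let $H_0$ be the closure of $\dom A\cap\dom B$. Let $L\ge0$ be the self-adjoint operator in $H_0$ such that $L^2$ is associated with the closed form $\|Au\|^2+\|Bu\|^2$. For $g\in X$ we have $g\in\dom L^2$, and $L^2g$ is the projection of $A^2g+B^2g$ onto $H_0$. Under (E), therefore, $H_0=H$ and $L^2$ is the closure of $A^2+B^2$. Under (A), every $wh$ lies in $X\subset H_0$, so $L^{2k}h=(A^2+B^2)^kh$ for all $k$. In that case, for $|t|<1/(\sqrt2K)$, the vector $\cos(tL)h$ is the sum of the Taylor series used in \cite{K}.

\begin{theorem}\label{t2}
Let $A,B$ be self-adjoint, and let $m\to\infty$.
\begin{itemize}
\item[(a)] If $h\in H_0$, then $W_m(t)h\to\frac{\sin(tL)}{L}h$ locally uniformly on $\R$, and $W_m'(t)h\to\cos(tL)h$ as $H$-valued tempered distributions.
\item[(b)] If $h\in X$, then $W_m(\cdot)h\in C^1(\R;H)$, and $W_m'(t)h\to\cos(tL)h$ in norm, locally uniformly on $\R$.
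\end{itemize}
\end{theorem}

Part (a) contains Kannai's Proposition 3.1. Part (b) contains his Theorem 3.1, and removes both the analyticity of $h$ and the restriction on $t$.

The link between $W_m$ and Trotter products is Kannai's. For transmutation in ascent problems see also Bragg \cite{B}, and for recovering wave kernels from heat kernels see \cite{GHK}. Kannai inverts the Laplace transform on the imaginary axis, as a distribution. The new point is that on a line $\re p>0$ the inversion integral converges absolutely, uniformly in $m$.

\section{Proof of Theorem \ref{t1}}\label{s2}

We begin with two reductions that do not use commutativity. Since $M$ is odd and $D$ preserves parity, we may take $t>0$. We may also take $n=2m+1$. Indeed, appending $A_{2m+1}=0$ to a list of length $2m$ does not change $M$, because $d\omega=(1-\omega_1^2-\dots-\omega_{2m}^2)^{-1/2}d\omega_1\cdots d\omega_{2m}$ on each hemisphere.

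For $k\ge1$ put
\[
V_k(t)=\int_{x\in\R^k,\ |x|\le t}\cos(x_1L)\,dx,\qquad\text{so that}\qquad V_1(t)=2\,\frac{\sin(tL)}L .
\]
Write a point of $\R^{k+2}$ as $(x,y)$ with $y\in\R^2$, integrate first in $x$, and put $r=\sqrt{t^2-|y|^2}$:
\begin{equation}\label{rec}
V_{k+2}(t)=\int_{|y|\le t}V_k\bigl(\sqrt{t^2-|y|^2}\,\bigr)\,dy=2\pi\int_0^tV_k(r)\,r\,dr .
\end{equation}
As $V_k$ is strongly continuous, this says that $DV_{k+2}=2\pi V_k$.

Sines are odd and a ball is invariant under rotations. So, for $a\in\R^n$,
\[
\int_{|x|\le t}\prod_{j=1}^n\cos(a_jx_j)\,dx=\int_{|x|\le t}e^{ia\cdot x}\,dx=\int_{|x|\le t}\cos(|a|x_1)\,dx .
\]
The integrands are bounded, so we may integrate in $a$ against the joint spectral measure of $A_1,\dots,A_n$. This gives
\[
V_n(t)=\int_{|x|\le t}c(x)\,dx=2\int_0^tM(r)\,r\,dr ,
\]
where the second equality is $dx=r^{2m}\,dr\,d\omega$. Hence $M=\frac12DV_{2m+1}$, and
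\[
W=\tfrac12(2\pi)^{-m}D^mV_{2m+1}=\tfrac12V_1=\frac{\sin(tL)}{L}.\tag*{$\square$}
\]

\section{Proof of Theorem \ref{t2}}

Powers of $p$ are principal values, and $\kappa=1/(i\sqrt{8\pi})$.

\begin{lemma}\label{l3}
Let $A_1,\dots,A_n$ be self-adjoint, not necessarily commuting. For $\re p>0$ let $P(p)$ be the contraction $e^{-A_1^2/(2p)}\cdots e^{-A_n^2/(2p)}$. Then $W(t)$ exists on all of $H$, and for all $t,\gamma>0$,
\begin{equation}\label{brom}
W(t)=\kappa\int_{\re p=\gamma}e^{pt^2/2}\,p^{-3/2}P(p)\,dp .
\end{equation}
Moreover $\|W(t)\|\le c_0|t|$ with an absolute constant $c_0$.
\end{lemma}

\begin{proof}
As in Section~\ref{s2}, take $n=2m+1$. Put $s=t^2/2$, so that $D=\partial_s$ and $ds=t\,dt$. The spectral theorem gives
$\int_\R e^{-px^2/2}\cos(xA_j)\,dx=(2\pi/p)^{1/2}e^{-A_j^2/(2p)}$.
Multiplying these identities in order, we get
\[
\int_0^\infty e^{-ps}M(\sqrt{2s})\,ds=\frac12\int_{\R^n}e^{-p|x|^2/2}c(x)\,dx=\frac12\Bigl(\frac{2\pi}p\Bigr)^{m+1/2}P(p).
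\]
The function $e^{-\gamma s}M(\sqrt{2s})$, extended by zero to $s<0$, is strongly continuous and integrable. The right side is integrable on $\re p=\gamma$. So Fourier inversion applies:
\[
(2\pi)^{-m}M(\sqrt{2s})=\kappa\int_{\re p=\gamma}e^{ps}p^{-m-1/2}P(p)\,dp .
\]
Since $|p|^{-3/2}$ is integrable on this line, we may differentiate $m-1$ times in $s$ under the integral. This gives \eqref{brom}. The choice $\gamma=t^{-2}$ gives the bound, with $c_0=|\kappa|e^{1/2}\int_\R(1+y^2)^{-3/4}dy$.
\end{proof}

Like Kannai, we start from the product formula for the heat semigroup:
\begin{equation}\label{tk}
\bigl(e^{-zA^2/m}e^{-zB^2/m}\bigr)^mh\longrightarrow e^{-zL^2}h\qquad(h\in H_0,\ \re z>0).
\end{equation}
For $z>0$ this is due to Trotter \cite{Tr} under (E), and to Kato \cite{Ka} in general (see also \cite[Theorem 18.2]{S}). Vitali's theorem extends it to $\re z>0$. Section~\ref{s4} proves \eqref{tk} directly under either (E) or (A), so our proofs of Kannai's two results do not depend on these citations.

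\begin{proof}[Proof of Theorem \ref{t2}]
Let $R_m(p)$ be the left side of \eqref{tk} minus the right side, at $z=1/(2p)$. Then $\|R_m(p)\|\le2\|h\|$ and $R_m(p)\to0$. Apply Lemma~\ref{l3} to the list defining $W_m$. Apply it also to the commuting pair $(L,0)$ in $H_0$, for which $W=\sin(tL)/L$ by Theorem~\ref{t1}. Subtracting,
\begin{equation}\label{diff}
W_m(t)h-\frac{\sin(tL)}Lh=\kappa\int_{\re p=1}e^{pt^2/2}p^{-3/2}R_m(p)\,dp\qquad(t>0).
\end{equation}

(a) By dominated convergence, $\int|p|^{-3/2}\|R_m(p)\|\,|dp|\to0$. So the left side of \eqref{diff}, which is odd in $t$, tends to $0$ locally uniformly on $\R$. Its norm is at most $(c_0+1)|t|\,\|h\|$. Hence it tends to $0$ as a tempered distribution, and so does its derivative.

(b) Contractions satisfy $\|U_1\cdots U_kh-h\|\le\sum_j\|U_jh-h\|$. A self-adjoint $Q\ge0$ satisfies $\|e^{-zQ}h-h\|\le|z|\,\|Qh\|$ for $\re z>0$. Therefore, for all $m$,
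\[
\|R_m(p)\|\le\frac{\|A^2h\|+\|B^2h\|+\|L^2h\|}{2|p|}.
\]
The extra factor $1/|p|$ allows us to differentiate \eqref{diff}:
\[
W_m'(t)h-\cos(tL)h=\kappa\,t\int_{\re p=1}e^{pt^2/2}p^{-1/2}R_m(p)\,dp\qquad(t>0).
\]
The right side is continuous in $t$ and tends to $0$ as $t\downarrow0$. So the continuous odd function $W_m(\cdot)h$ is $C^1$ on $\R$, and for all real $t$,
\[
\|W_m'(t)h-\cos(tL)h\|\le|\kappa t|\,e^{t^2/2}\int_{\re p=1}|p|^{-1/2}\|R_m(p)\|\,|dp| .
\]
The last integral tends to $0$ by dominated convergence.
\end{proof}

\section{A direct proof of the product formula under (E) or (A)}\label{s4}

This section is included only to make the paper self-contained. It combines the classical telescoping proof of the Lie--Trotter formula (compare \cite{N}) with a standard quasi-analyticity argument.

Fix $z$ with $\re z>0$. Put $Q=L^2$, $U_m=e^{-zA^2/m}e^{-zB^2/m}$ and
\[
\delta(g)=\limsup_{m\to\infty}\|U_m^mg-e^{-zQ}g\|\qquad(g\in H_0).
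\]
This is a seminorm with $\delta(g)\le2\|g\|$. We must show that $\delta(h)=0$.

Let $X_0=\{g\in X: A^2g+B^2g\in H_0\}$. For $g\in X_0$,
\[
m(U_mg-g)=e^{-zA^2/m}\,m(e^{-zB^2/m}g-g)+m(e^{-zA^2/m}g-g)\longrightarrow-zQg .
\]
So, if $v$ is a polynomial with coefficients in $X_0$, then $m[U_mv(s)-v(s+1/m)]$ tends to $-(v'+zQv)(s)$ uniformly on $[0,1]$. Since $U_m$ is a contraction, telescoping gives
\[
\|U_m^mv(0)-v(1)\|\le\sum_{k=0}^{m-1}\bigl\|U_mv(\tfrac km)-v(\tfrac{k+1}m)\bigr\|\longrightarrow\int_0^1\|v'+zQv\|\,ds .
\]
The same holds with $e^{-zQ/m}$ in place of $U_m$. Hence
\begin{equation}\label{path}
\delta(v(0))\le2\int_0^1\|v'+zQv\|\,ds .
\end{equation}
Whenever \eqref{path} applies to $v(s)=\sum_{k<N}(-szQ)^kg/k!$, it yields
\begin{equation}\label{tay}
\delta(g)\le2|z|^N\|Q^Ng\|/N!\,.
\end{equation}
For $N=0$ this bound is trivial.

\paragraph{Under (E).}
Here $X_0=X$ is a core for $Q$. By continuity in the graph norm, \eqref{path} holds for all polynomials with coefficients in $\dom Q$. If $g$ has bounded spectral support for $Q$, letting $N\to\infty$ in \eqref{tay} gives $\delta(g)=0$. Such vectors are dense, so $\delta=0$.

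\paragraph{Under (A).}
Every $Q^kh$ lies in $X_0$, and
\[
\|Q^Nh\|\le C(2K^2)^N(2N)!\le C(8K^2)^N(N!)^2 .
\]
With $z=1/(2p)$ and $b=1/(8K^2)$, the bound \eqref{tay} becomes $\delta(h)\,(b|p|)^N/N!\le 2C\,2^{-N}$. Summing over $N\ge0$,
\[
\limsup_{m\to\infty}\|R_m(p)\|\le4Ce^{-b|p|}\qquad(\re p>0).
\]
Each $R_m$ is holomorphic and bounded by $2\|h\|$ on $\re p>0$. So $\log\|R_m\|$ is subharmonic and bounded above, and is therefore majorized by its Poisson integral. For $\gamma>0$ and $\eta\in\R$ this reads
\[
\log\|R_m(2\gamma+i\eta)\|\le\frac\gamma\pi\int_\R\frac{\log\|R_m(\gamma+iy)\|}{\gamma^2+(y-\eta)^2}\,dy .
\]
By Fatou's lemma, the upper limit of the right side is at most
\[
\frac\gamma\pi\int_\R\frac{\log(4C)-b|y|}{\gamma^2+(y-\eta)^2}\,dy=-\infty .
\]
Thus $R_m(p)\to0$ whenever $\re p>0$, which is \eqref{tk}. \hfill$\square$

\section{Some regularity of $h$ is necessary in Theorem \ref{t2}(b)}

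In \cite[Proposition 3.1]{K}, $W_m'(\cdot)h$ is introduced as a continuous function for every $h\in H$. In general it is only a distribution, even under (E) and for $m=1$. The following example shows this, and explains the wording of Theorem~\ref{t2}(a).

Let $N$ be a power of $2$. Using a Hadamard matrix, choose orthonormal bases $(e_j)$ and $(f_l)$ of $\mathbb C^N$ with $\langle f_l,e_j\rangle=\varepsilon_{jl}/\sqrt N$, where $\varepsilon_{jl}=\pm1$. For $x,\lambda>0$ put
\[
Ae_j=\lambda\sqrt{x+Nj}\;e_j,\qquad Bf_l=\lambda\sqrt l\;f_l\qquad(1\le j,l\le N).
\]
Theorem~\ref{t1} for scalars gives
\[
\langle W_1'(1)f_l,e_j\rangle=N^{-1/2}\varepsilon_{jl}\cos\bigl(\lambda\sqrt{x+Nj+l}\,\bigr).
\]
The $N^2$ analytic functions $\sqrt{x+Nj+l}$ have distinct branch points, so they are linearly independent. Their values are therefore independent over $\mathbb Q$ for all but countably many $x$. Fix such an $x$. By Kronecker's theorem there is a $\lambda$ for which all the entries above are at least $1/(2\sqrt N)$. Then $\|W_1'(1)\|\ge\sqrt N/2$.

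The direct sum of these examples over $N$ satisfies (E), because $A^2+B^2$ has an orthonormal basis of eigenvectors in $X$. If $W_1(t)h$ were differentiable at $t=1$ for every $h$, the uniform boundedness principle would make $W_1'(1)$ bounded. This contradicts the lower bound $\sqrt N/2$.

\end{document}
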